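# A necessary and sufficient condition for the nonlinear stability of solitons of the ZK-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vakhitov–Kolokolov criterion for ground solitons of the Zakharov–Kuznetsov (ZK) type equations is extended to an exact nonlinear criterion. In any dimension $d\ge2$, for any analytic nonlinearity of energy-subcritical growth, a ground soliton is orbitally stable if and only if it is a strict local minimizer of the Hamiltonian at fixed momentum $P$. Nothing is assumed about the spectrum of the linearized operator or about the slope $\partial P/\partial V$. The criterion covers velocities at which the slope vanishes to any order, as well as turning points of the soliton branch.

## 1. Introduction

The KdV equation has two standard extensions to several dimensions. The Kadomtsev–Petviashvili equation accounts for weak diffraction of acoustic waves. The ZK equation [1] governs ion-acoustic waves in a strongly magnetized plasma. With a general nonlinearity $f=F'$, $F(0)=0$, it reads
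$$u_t+\partial_x\big(\Delta u+f(u)\big)=0,\qquad z=(x,y)\in\mathbb R\times\mathbb R^{d-1}.\tag{1}$$
It has the Hamiltonian form $u_t=\partial_x\,\delta H/\delta u$ and conserves
$$H=\int\Big[\tfrac12|\nabla u|^2-F(u)\Big]dz,\qquad P=\tfrac12\int u^2\,dz .$$
Solitons $Q(x-Vt,y)$, $V>0$, are critical points of $S=H+VP$:
$$-\Delta Q+VQ=f(Q).\tag{2}$$
A *ground soliton* is a positive radial $H^1$ solution of (2). The second variation of $S$ at $Q$ is $L=-\Delta+V-f'(Q)$.

Already in [1], stability was deduced from the fact that the soliton minimizes $H$ at fixed $P$. For general $f$, Kuznetsov [2] studied the linearized problem and arrived at the Vakhitov–Kolokolov criterion [3]: stability if $\partial P/\partial V>0$, instability for the opposite sign. His argument takes $L$ to have one negative eigenvalue and no radial zero mode. Under these hypotheses a nonzero slope is treated rigorously by the method of [4, 5], which de Bouard [6] carried out for the ZK equation.

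Two gaps remain. First, the slope may vanish. In one dimension, instability was proved for the critical power [7] and at a generic simple zero of the slope [8]. Zeros of higher order were treated for Schrödinger and Klein–Gordon equations [9]. For (1), the only published case we know is $f=u^3$, $d=2$ [10]. For the critical power in $d=3$, instability is conjectured and studied numerically in [11]. Second, the spectral picture of the pure power cannot be taken for granted: a sum of two powers can already have several ground solitons of the same velocity [12].

The aim of this paper is to close both gaps. We prove that **for $d\ge2$ and analytic, energy-subcritical $f$, a ground soliton is orbitally stable if and only if it is a strict local minimizer of $H$ at fixed $P$, up to translations** (Theorem 9). The new part is the necessity.

We show that a solution which stays near $Q$ splits into a nearby soliton and radiation, and that the energy balance forbids this for suitable data. The splitting follows the compactness and rigidity scheme of Martel and Merle [13], brought to the ZK equation in [14, 15]. There, and in [16], the linear step is a virial estimate checked numerically for particular powers. We use instead the conserved line integrals $\int u\,dx$ and a Paley–Wiener argument of the kind known for Schrödinger operators [17].

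## 2. Nonlinear stability problem

### 2.1. Setting

Let $d\ge 2$. We make two assumptions.

**(F1)** $f(0)=f'(0)=0$ and $|f'(s)-f'(s')|\le C|s-s'|^\alpha(1+|s|+|s'|)^{p-1-\alpha}$, where $0<\alpha\le\min(1,p-1)$ and $(d-2)p<d+2$.

**(F2)** $f$ is real analytic on $(0,\infty)$ and extends holomorphically to a sector $0<|s|<\delta$, $|\arg s|<\delta$, in which $|f(s)|\le C|s|^{1+\alpha}$.

Both hold for every finite linear combination of subcritical powers $|u|^{p_j-1}u$ and $|u|^{p_j}$, $p_j>1$. Lemmas 1–6 and Proposition 7 use only (F1).

Fix a ground soliton $Q$ of velocity $V$. Let $\mathcal O$ be the set of its translates, and put $\tilde P=P-P(Q)$, $\tilde S=S-S(Q)$. We use three standard facts.

* **(Q1)** A positive $H^1$ solution of (2) is radial about some point, is strictly decreasing, and is asymptotic to a positive multiple of $|z|^{-(d-1)/2}e^{-\sqrt V|z|}$ [18].
* **(Q2)** The kernel of $L$ is spanned by the $\partial_jQ$ and at most one radial function. This is the Perron–Frobenius argument in each spherical harmonic, which uses only the monotonicity of $Q$ [19].
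* **(Q3)** A solution $(Q_1,V_1)$ of (2) close to $(Q,V)$ in $H^1\times\mathbb R$ is a translate of a ground soliton. Indeed, testing (2) with the negative part of $Q_1$, which is at most $|Q_1-Q|$, shows that this part vanishes. Then (Q1) applies.

Well-posedness in $H^1$ is not known in this generality, so we work with weak solutions. Smooth solutions satisfy Kato's identity [20]
$$\frac{d}{dt}\int u^2\Psi=\int\Big[(\Psi_t+\Delta\Psi_x)u^2-\Psi_x|\nabla u|^2-2u_x\nabla\Psi\!\cdot\!\nabla u+2\Psi_x\big(uf(u)-F(u)\big)\Big].\tag{3}$$
Take $\Psi=\psi(n\cdot z-ct)$, where $n=(1,n_\perp)$, $|n_\perp|\le1$, and $\psi$ is nondecreasing and bounded with all its derivatives. Then the two gradient terms together are at most $-\frac12\psi'|\nabla u|^2$.

A distributional solution $u\in C([0,T);L^2)\cap L^\infty_{\rm loc}([0,T);H^1)$ is *admissible* if:

* it conserves $P$ and satisfies $H(u(t))\le H(u(0))$;
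* it satisfies the time-integrated form of (3) with "$\le$" for all such $\Psi$.

Smooth solutions and their limits in $C_tH^1$ are admissible.

**Lemma 1.** *Every $u_0\in H^1$ is the initial value of an admissible solution on a time interval depending only on $\|u_0\|_{H^1}$. Hence a maximal admissible solution that is bounded in $H^1$ is global.*

*Proof.* First let $f$ be globally Lipschitz. The Fourier–Galerkin approximations conserve $H$ and $P$. While they are bounded in $H^1$, $u_t$ is bounded in $H^{-2}$, so $u$ is Hölder continuous in time with values in $L^2\cap L^{p+1}$. Since $\|\nabla u\|_2^2=2H+2\int F(u)$, a continuity argument gives an $H^1$ bound on an interval depending only on $\|u_0\|_{H^1}$ and the constants in (F1).

A weak limit solves (1). As $f(u)\in L^2$, mollification proves (3) for every $\Psi$ with bounded derivatives. Thus $P$ is conserved, the convergence is strong in $L^2\cap L^{p+1}$, and the energy inequality follows.

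For general $f$, freeze $f'$ outside $[-N,N]$; this preserves (F1) uniformly. Identity (3), with a cutoff to $|z|\ge R$, shows that the solutions $u_N$ are tight in $L^2$. So a subsequence converges in $C_t(L^2\cap L^{p+1})$ and weakly in $H^1$. Both inequalities pass to the limit by lower semicontinuity. ∎

We call $Q$ *stable* if for each $\epsilon>0$, every admissible solution starting close enough to $\mathcal O$ in $H^1$ stays within distance $\epsilon$ of $\mathcal O$. We call $Q$ a *strict local minimizer* if $H(u)>H(Q)$ for all $u\notin\mathcal O$ near $\mathcal O$ with $P(u)=P(Q)$.

### 2.2. Stability of minimizers

Suppose $u_k\rightharpoonup u_*$ within a small $H^1$ ball about $Q$. By the Brezis–Lieb lemma, $S$ and $P$ split asymptotically between $u_*$ and $u_k-u_*$. For small $h$ we have $S(h)\ge\frac V2P(h)+c_0\|h\|^2_{H^1}$. Therefore
$$S(u_k)-S(u_*)\ge\tfrac V2\big(P(u_k)-P(u_*)\big)+c_0\|u_k-u_*\|_{H^1}^2+o(1),\qquad \liminf P(u_k)\ge P(u_*).\tag{4}$$

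**Lemma 2.** *A strict local minimizer is stable.*

*Proof.* Let $\|u_k-Q\|_{H^1}\le\delta$, $\tilde P(u_k)\to0$, $\limsup\tilde S(u_k)\le0$ and $u_k\rightharpoonup u_*$. Choose $\lambda\ge1$ with $\tilde P(\lambda u_*)=0$. Since $S'=O(\delta)$ near $Q$,
$$0\le\tilde S(\lambda u_*)\le\tilde S(u_*)+C\delta|\tilde P(u_*)|.$$
For small $\delta$, this and (4) force $u_k\to u_*$ and $\tilde P(u_*)=\tilde S(u_*)=0$. Thus $u_*\in\mathcal O$.

Let $d_0(u)$ be the distance to $\mathcal O$ in $L^2\cap L^{p+1}$. It is continuous along admissible solutions. Expanding $S$ gives $\operatorname{dist}_{H^1}(u,\mathcal O)^2\le C\big(\tilde S(u)_++d_0(u)^2\big)$ when $d_0(u)\le1$. If solutions with data tending to $Q$ reached a fixed small level $d_0=\eta$, their values at those times would, after translation, contradict the first paragraph. ∎

### 2.3. Solutions that stay near the soliton

**Lemma 3.** *There are $\gamma_0,C_0>0$ with the following property. Let $\epsilon$ be small and let an admissible solution satisfy $\|u(t,\cdot+\rho(t))-Q\|_{H^1}\le\epsilon$ for all $t\ge0$. Then along some $t_k\to\infty$ we have $u(t_k+t,\cdot+\rho(t_k))\rightharpoonup v(t)$ in $H^1$ for all $t\in\mathbb R$. The limit $v$ solves (1), and for each $t$ some translate $U$ of $v(t)$ satisfies*
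$$\|U-Q\|_{H^1}\le\epsilon,\qquad\|e^{\gamma_0|z|}U\|_2\le C_0.\tag{5}$$

*Proof.* Since $u_t+Vu_x=\partial_xS'(u)$, we have $\|u_t+Vu_x\|_{H^{-2}}\le C\epsilon$. Also $\|Q(\cdot+h)-Q\|_{H^{-2}}\ge c_0\min(|h|,1)$. Using these on unit time intervals gives
$$|\rho(t')-\rho(t)-V(t'-t)e_1|\le C\epsilon(1+|t'-t|).\tag{6}$$

We now derive the monotonicity estimates, as in [13, 14]. Let $\psi(s)=(1+e^{-\gamma s})^{-1}$ with $8\gamma^2=V$, so that $|\psi''|\le\gamma\psi'$ and $|\psi'''|\le\gamma^2\psi'$. Take $\Psi=\psi(n\cdot z-Vt/2-b)$ in (3). The quadratic terms are at most $-\int\psi'(\frac V4u^2+\frac12|\nabla u|^2)$.

Write $u=Q(\cdot-\rho)+h$. For $k=2+\alpha$ and $k=p+1$,
$$\int\psi'|h|^k\le\|h\|_k^{k-2}\|\sqrt{\psi'}h\|_k^2\le C\epsilon^{k-2}\int\psi'(h^2+|\nabla h|^2).$$
So the nonlinear term is absorbed, up to terms containing $Q$. Hence $\int u^2\Psi$ grows at a rate at most $Ce^{-\gamma|R(t)|}$, where $R(t)=Vt/2+b-n\cdot\rho(t)$. By (6), $R(t')\le R(t)-\frac V4(t'-t)+1$ for $t'>t$.

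Put $I_n(t,R)=\int u(t,z+\rho(t))^2\psi(n\cdot z-R)\,dz$ and let $R\ge0$. Choose $b$ so that $R(\cdot)$ equals $R$ at the final time, or $-R$ at the initial time. This gives, respectively,
$$\limsup_{t\to\infty}I_n(t,R)\le Ce^{-\gamma R},\tag{7}$$
$$I_n\big(t',-R-\tfrac V4(t'-t)+1\big)\le I_n(t,-R)+Ce^{-\gamma R}.\tag{8}$$

The bounds on $u$ in $H^1$ and on $u_t$ in $H^{-2}$ give a limit solution $v$, with strong convergence in $L^2_{\rm loc}$. Fix $t$. By (6), along a further subsequence $u(t_k+t,\cdot+\rho(t_k+t))$ converges weakly to a translate $U$ of $v(t)$, and $\|U-Q\|_{H^1}\le\epsilon$.

By (7) with $n=e_1\pm e_j$, $2\le j\le d$, the integral of $U^2$ over $\{x+|y|_\infty\ge R\}$ is at most $Ce^{-\gamma R}$. The same holds asymptotically along the sequence. The sets $\{x\ge-K,\ x+|y|_\infty\le K\}$ are compact, so
$$I_{e_1}(t_k+t,-R)\to\int U^2\psi(x+R).$$
Apply (8) between the times $t_k+t$ and $t_j+t$, and let $j\to\infty$, then $k\to\infty$. Fatou's lemma gives $\int U^2\le\int U^2\psi(x+R)+Ce^{-\gamma R}$. So the integral over $\{x\le-R\}$ is also at most $Ce^{-\gamma R}$, and (5) follows. ∎

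### 2.4. The linearized equation

Put $k_*=2(d-1)/(d-2)$, with $k_*=\infty$ if $d=2$. By (F1) we can fix $q>\max(1,\frac{d-1}2)$ with $q(p-1)<k_*$. Define
$$\frac1q+\frac2r=1,\quad\theta=\frac{d-1}{2q}<1,\quad Y=L^r_yL^2_x,\quad Y'=L^{r'}_yL^2_x,\quad Z=L^q_yL^\infty_x .$$
Then $H^1\subset Y$ and $\|Ww\|_{Y'}\le\|W\|_Z\|w\|_Y$. For $0<a\le\sqrt{V/8}$ let $\mu=\sum_be^{b\cdot z}$, summed over $b=a(\pm e_1\pm e_j)$, $2\le j\le d$. This weight grows exponentially in every direction.

The next lemma combines the smoothing effect of exponential weights [20] with Schrödinger dispersion in $y$, an idea used for ZK in [21].

**Lemma 4.** *Let $w_t=\partial_x(c(t)w-\Delta w-g)$ for $t\in\mathbb R$, with $V/2\le c\le2V$, $\sup_t\|\mu w\|_2<\infty$ and $\sup_t\|\mu g\|_{Y'}\le K$. Then $\|\mu w(t)\|_Y\le CK$, and $w(t)$ lies in a compact subset of $Y$ depending only on $K$ and $a$.*

*Proof.* By the symmetry $(t,x)\to(-t,-x)$, it suffices to treat $b=(a,b_\perp)$ with $|b_\perp|\le a$. Let $T(t)=e^{-t\partial_x\Delta}$ and $\xi_a=\xi+ia$. After Fourier transformation in $x$, the operator $e^{b\cdot z}T(t)e^{-b\cdot z}$, $t>0$, is $e^{it\xi_a^3}$ times convolution in $y$ with
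$$e^{b_\perp\cdot y}(4\pi\lambda)^{-(d-1)/2}e^{-|y|^2/4\lambda},\qquad\lambda=t(a-i\xi).$$
Completing squares shows that this convolution has norm at most $e^{ta|\xi_a|^2}$ on $L^2$. From $L^1$ to $L^\infty$ its norm is at most $(4\pi t|\xi_a|)^{-(d-1)/2}e^{ta|\xi_a|^2}$. Moreover, $|e^{it\xi_a^3}|e^{ta|\xi_a|^2}=e^{-2at\xi^2+2a^3t}$.

Interpolation, followed by Plancherel's and Minkowski's inequalities, gives
$$\|e^{b\cdot z}\partial_xT(t)g\|_Y\le C\big(t^{-\theta}+t^{-(1+\theta)/2}\big)e^{2a^3t}\|e^{b\cdot z}g\|_{Y'} .$$
The drift contributes a factor $e^{-a\int c}\le e^{-aVt/2}$, and $2a^3\le aV/4$. Start Duhamel's formula at time $s\to-\infty$. The free term tends to zero in weighted $L^2$, and the integral converges because $\theta<1$. This proves the bound.

For compactness take $b=ae_1$. The part of the integral with $t-s\le\delta$ is $O(\delta^{(1-\theta)/2})$ in $e^{-ax}Y$. The rest is bounded in $e^{-ax}H^m$ for every $m$, since the symbol has modulus $e^{-at(3\xi^2+|\eta|^2)+a^3t}$. This gives local compactness, and the weighted bound controls the tails. ∎

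Next we exclude localized oscillating modes.

**Lemma 5.** *Let $|W|\le Ce^{-\kappa|z|}$ and $\omega\in\mathbb R\setminus\{0\}$. If $\partial_x(-\Delta+V-W)\phi=i\omega\phi$ and $e^{a|z|}\phi\in L^2$ for some $a>0$, then $\phi=0$.*

*Proof.* We may take $\omega>0$. With $g=W\phi$ and $\zeta=(\xi,\eta)\in\mathbb C\times\mathbb C^{d-1}$, the equation is
$$D\hat\phi=\xi\hat g,\qquad D(\zeta)=\xi(\zeta\cdot\zeta+V)-\omega .$$
Let $\Gamma=\{D=0\}$. On $\Gamma$ we have $\xi\ne0$. Also $\nabla D\neq0$ there, since otherwise $\eta=0$, $\xi$ is imaginary and $D=\frac23V\xi-\omega\neq0$. Put
$$\Phi=3(\operatorname{Im}\xi)^2+|\operatorname{Im}\eta|^2,\qquad T_R=\{\Phi<R^2\}.$$

*Step 1: every local minimum of $\Phi$ on $\Gamma$ is a real point.* Suppose a nonreal one exists. Freeze the components of $\eta$ orthogonal to a real line containing $\operatorname{Im}\eta$. They are real, so this only increases $V$, and we may assume $d=2$.

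In the symmetrizing variables $\xi_{1,2}=\xi\pm\eta/\sqrt3=s_{1,2}+i\beta_{1,2}$ of [22], we have $\Phi=\frac32(\beta_1^2+\beta_2^2)$, and $\Gamma$ is
$$\Lambda(\xi_1)+\Lambda(\xi_2)=2\omega,\qquad\Lambda(\xi)=\xi^3+V\xi .$$
Stationarity means $\beta_1\Lambda'(\xi_2)=\beta_2\Lambda'(\xi_1)$. As $\Lambda'>0$ on $\mathbb R$, both $\beta_j$ are nonzero. The imaginary part gives $s_1=s_2=s$. Put $A=3s^2+V$. The real part, and the imaginary part of the equation of $\Gamma$, give
$$(\beta_1-\beta_2)(A+3\beta_1\beta_2)=0,\qquad(\beta_1+\beta_2)(A-\beta_1^2+\beta_1\beta_2-\beta_2^2)=0 .$$
If both second factors vanish, then $(\beta_1+\beta_2)^2=0$. So in every case $\beta_1=\pm\beta_2$.

Suppose $\beta_1=\beta_2=\beta$. Then $A=\beta^2$, and near this point $\Gamma$ is $\xi_{1,2}=\xi\pm h+kh^2+O(h^3)$, where
$$k=-\frac{\Lambda''(\xi)}{2\Lambda'(\xi)}=\frac{3(s+i\beta)}{2\beta(\beta-3is)}.$$
Hence
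$$\beta_1^2+\beta_2^2=2\beta^2+|h|^2-\operatorname{Re}\Big[\frac{-5\beta+3is}{\beta-3is}\,h^2\Big]+O(|h|^3).$$
The fraction has modulus greater than 1, so the point is not a minimum.

Suppose $\beta_1=-\beta_2$. Then $\xi$ is real, $\eta^2=-3\xi^2-V$ and $\omega=-2\xi^3$. Rescale so that $\xi=-1$ and $\omega=2$. On $\Gamma$, at $\xi=-1+h$,
$$-\eta^2=V+3+3h^2+2h^3+2h^4+O(h^5).$$
For $h=\sigma^2+i\sigma$, this has real part $V+3-3\sigma^2-\sigma^4+O(\sigma^5)$ and imaginary part $O(\sigma^3)$. Thus $\Phi=V+3-\sigma^4+O(\sigma^5)$, again not a minimum.

*Step 2: every component of $\Gamma\cap T_R$ contains a real point.* Take a minimizing sequence for $\Phi$ on the component. If it has a bounded subsequence, Step 1 applies to the limit.

Otherwise $\xi=\omega/(\zeta\cdot\zeta+V)\to0$ and $|\operatorname{Re}\eta|\to\infty$. For large $|\operatorname{Re}\eta|$ and $|\operatorname{Im}\eta|\le R$, the cubic $D(\cdot,\eta)$ has exactly one root in the unit disc. This root is $O(|\eta|^{-2})$, is continuous in $\eta$, and is real for real $\eta$. Shrinking $\operatorname{Im}\eta$ to zero joins a late term of the sequence to a real point within $\Gamma\cap T_R$.

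*Step 3: $\phi$ decays faster than any exponential.* Suppose $e^{\beta\cdot z}\phi\in L^2$ whenever $i\beta\in T_R$. Then the same holds for $g$ with $R+\kappa$ in place of $R$. The function $\hat g$ vanishes on $\Gamma\cap T_R$. By Step 2 and analytic continuation, it vanishes on $\Gamma\cap T_{R+\kappa}$. So $\hat\phi=\xi\hat g/D$ extends holomorphically to $T_{R+\kappa}$.

Given $\zeta$ and a small $\delta$, choose a circle about $\xi$, with radius in $[\delta/2,\delta]$, at distance at least $\delta/16$ from the three roots of $D(\cdot,\eta)$. The roots sum to zero, so any $\xi'$ is at distance at least $|\xi'|$ from one of them. Hence $|\xi'/D|\le N$ on the circle, with $N=C\delta^{-2}$. The maximum principle, the mean value property and Plancherel's theorem give
$$\|\hat\phi(\cdot+i\beta)\|_2\le CN\sup_{|h|\le2\delta}\|e^{\beta\cdot z+hx}g\|_2.\tag{9}$$
By the Paley–Wiener theorem, $R$ may be replaced by $R+\kappa$. Iterating gives the claim.

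*Step 4.* Take $\beta=be_1$ with $b$ large, and $\delta=\kappa/2$. For real $\eta$, the cubic has one real root, of modulus at most $\omega/V$, and one root in the lower half-plane. Their distances from a point $\xi'$ of the circle are at least $|\xi'|/2$ and $b/2$. So (9) holds with $N=C/b$, which gives
$$\|e^{bx}\phi\|_2\le Cb^{-1}\|e^{bx}\phi\|_2.$$
Hence $\phi=0$. ∎

Put $\ell(w)=\int f'(Q)w\big/\int Q$.

**Lemma 6.** *Let $w_t=\partial_x(Lw+\ell(w)Q)$ for $t\in\mathbb R$, with $\sup_t\|\mu w\|_Y<\infty$ for some $a>0$. If*
$$\int w\,dx=0\ \text{ for a.e. }y,\qquad\int xw\,dz=0\tag{10}$$
*for all $t$, then $w=0$.*

*Proof.* Suppose $w\neq0$, and let $\omega$ lie in the support of its Fourier transform in $t$. Convolving in time gives nonzero solutions $w_k$ with time spectrum within $1/k$ of $\omega$. Normalize and shift them so that $\sup_t\|w_k\|_Y=1$ and $\|w_k(0)\|_Y\ge\frac12$.

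By Bernstein's inequality, $\|(\partial_t-i\omega)w_k\|_Y\le C/k$. By Lemma 4, with a smaller $a$, a subsequence of $w_k(0)$ converges in $Y$ to an exponentially localized $\phi\ne0$. This limit satisfies (10) and
$$\partial_x(L\phi+\ell(\phi)Q)=i\omega\phi.$$

If $\omega\ne0$, Lemma 5 applies to $\phi-\ell(\phi)Q_x/(i\omega)$. So $\phi$ is a multiple of $Q_x$, and (10) gives $\phi=0$.

If $\omega=0$, then $L\phi=-\ell(\phi)Q$. By (Q2), $\phi=\phi_0+k\cdot\nabla Q$ with $\phi_0$ radial. The even and odd parts in $y$ of the first condition in (10) give $\hat\phi_0(0,\eta)\equiv0$ and $k_\perp=0$. As $\hat\phi_0$ is radial and $d\ge2$, we get $\phi_0=0$. The second condition gives $k_1=0$. In both cases we have a contradiction. ∎

### 2.5. The energy balance

**Proposition 7.** *For each neighborhood $\mathcal N$ of $(Q,V)$ in $H^1\times\mathbb R$ there is $\epsilon>0$ with the following property. If an admissible solution with data $u_0$ stays within $\epsilon$ of $\mathcal O$ for all $t\ge0$, then some ground soliton $(Q_1,V_1)\in\mathcal N$ satisfies*
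$$S(u_0)-S(Q_1)\ \ge\ \tfrac V2\big(P(u_0)-P(Q_1)\big)\ \ge\ 0.\tag{11}$$

*Proof.* Let $v$ be given by Lemma 3. Below, $o(1)$ refers to $\epsilon\to0$, uniformly in $t$ and in the solution.

By exponential localization, $\int v\,dx$ is independent of $t$, and $M=\int v\,dz=\int Q+o(1)$. The center $\bar z(t)=M^{-1}\int zv\,dz$ moves with velocity $c(t)e_1$, where $c=M^{-1}\int f(v)$. Put $U(t)=v(t,\cdot+\bar z(t))$. It satisfies (5) with $o(1)$ and $2C_0$ in place of $\epsilon$ and $C_0$. Moreover $c=V+o(1)$, and
$$U_t=\partial_x\big(cU-\Delta U-f(U)\big).$$

We claim that $U$ is independent of $t$ when $\epsilon$ is small. For any $\tau$, the difference $w(t)=U(t+\tau)-U(t)$ satisfies (10) and
$$w_t=\partial_x\big(c(t+\tau)w-\Delta w-g\big),\qquad g=Ww-M^{-1}\Big(\int Ww\Big)U,$$
where $W=\int_0^1f'(U+\lambda w)\,d\lambda$.

To estimate $W$, let $h=U(t)-Q$. The fundamental theorem of calculus in $x$ gives
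$$\|h\|_{L^k_yL^\infty_x}\le C\|h\|_{H^1}\quad(2\le k<k_*),\qquad\|e^{\gamma_0|z|/2}h\|^2_{L^2_yL^\infty_x}\le C\|e^{\gamma_0|z|}h\|_2\|h\|_{H^1}.$$
By (F1), $|W-f'(Q)|$ is bounded by terms $|h|^\alpha+|h|^{p-1}$ taken at the times $t$ and $t+\tau$. Since $q\alpha\le q(p-1)<k_*$, Hölder's inequality shows, for a small fixed $a$, that
$$\|\mu(W-f'(Q))\|_Z=o(1),\qquad\|\mu(U-Q)\|_{Y'}=o(1).$$
In particular, $\|\mu g\|_{Y'}\le C\|w\|_Y$.

If the claim fails, there are nonzero differences $w_k$ with $\epsilon_k\to0$. Normalize and shift them so that $\sup_t\|w_k\|_Y=1$ and $\|w_k(0)\|_Y\ge\frac12$. By Lemma 4 they take values in a fixed compact subset of $Y$ and are bounded in $\mu^{-1}Y$. By their equation they are equicontinuous in time as distributions. A subsequence therefore converges in $Y$, for each $t$, to a nonzero $w$ satisfying the hypotheses of Lemma 6. This is a contradiction.

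So $U$ solves (2) with the constant velocity $V_1=c$. By (Q3), $U$ is a ground soliton $Q_1$, and $(Q_1,V_1)\in\mathcal N$ for small $\epsilon$. A translate of $Q_1$ is the weak limit of $u(t_k,\cdot+\rho(t_k))$. Now (11) follows from (4), since $P$ is conserved and $S(u(t_k))\le S(u_0)$. ∎

### 2.6. Neighboring solitons

Inequality (11) says that radiating momentum has a proportional cost in $S$. The next lemma, an inequality of Łojasiewicz type, says that passing to a nearby soliton cannot pay this cost.

**Lemma 8.** *There are a neighborhood $\mathcal N$ of $(Q,V)$ and constants $C,\nu>0$ such that every ground soliton $(Q_1,V_1)\in\mathcal N$ with $Q_1\ne Q$ has $V_1\neq V$ and*
$$|\tilde S(Q_1)|\le\min\Big\{\tfrac V4|\tilde P(Q_1)|,\ C|\tilde P(Q_1)|^{1+\nu}\Big\}.\tag{12}$$

*Proof. Reduction.* Write a soliton of velocity $c$ as $\varphi(\sqrt c\,z)$, and let $\varphi_0$ correspond to $Q$. Then
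$$\varphi-c^{-1}Gf(\varphi)=0,\qquad G=(1-\Delta)^{-1}.\tag{13}$$
Let $X$ be the space of continuous radial functions with norm $\sup|\varphi|/\varphi_0$. By (Q1) and the asymptotics of the kernel of $G$, this operator maps radial functions of size $O(e^{-(1+\alpha/2)|z|})$ boundedly into $X$. By (F2) and Cauchy's estimates, (13) is analytic near $(\varphi_0,V)$ in $X\times\mathbb R$.

Ground solitons converging in $H^1$ converge uniformly, by elliptic regularity. Uniform convergence and the comparison principle give a common bound $C_\delta e^{-(1-\delta)|z|}$ for the profiles. Then (13) gives convergence in $X$. So it suffices to study (13) in $X$.

The derivative of (13) in $\varphi$ is the identity minus a compact operator, because $f'(\varphi_0)$ decays exponentially. Its kernel consists of regular solutions of a radial ODE. So the kernel has dimension at most one, and a nonzero element does not vanish at the origin.

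If the kernel is trivial, the solutions form one analytic curve parametrized by $c$. Otherwise, Lyapunov–Schmidt reduction parametrizes them analytically by the zeros of one analytic function $B(m,c)$, where $m=\varphi(0)$.

*Isolation at fixed velocity.* We show that $B(\cdot,V)\not\equiv0$. Otherwise the heights of ground solitons of velocity $V$ fill an interval, along which $S$ is constant. Let $(m_-,Q(0)]$ be the largest interval of heights of ground solitons with velocity $V$ and $S=S(Q)$. Then $m_->0$, since $f(m)\ge Vm$ at a maximum. On this interval the Pohozaev identity gives $\|\nabla Q_m\|_2^2=d\,S(Q)$.

Choose $\delta<m_-$ with $f(s)\le\frac34Vs$ on $[0,\delta]$, and let $R_m$ be the radius at which $Q_m=\delta$. By comparison, $Q_m\le\delta e^{-\sqrt V(|z|-R_m)/2}$ for $|z|\ge R_m$. So $Q_m$ drops by $\delta/2$ within a fixed distance of $R_m$, which forces $R_m^{d-1}\le C\|\nabla Q_m\|_2^2$. Thus the $Q_m$ decay uniformly, and as $m\downarrow m_-$ they converge uniformly to a ground soliton.

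This limit is not isolated, so its own function $B(\cdot,V)$ vanishes identically. The interval therefore extends beyond $m_-$, a contradiction.

*The inequality.* By the Weierstrass and Puiseux theorems, the solutions other than $Q$ lie on finitely many analytic arcs $Q_\tau$ issuing from $Q$, with velocities $V_\tau=V\pm\tau^k$, $\tau>0$. In particular $V_\tau\neq V$. Along each arc,
$$d\tilde S=(V-V_\tau)\,d\tilde P.$$
The analytic function $\tilde P(Q_\tau)$ is either identically zero, or monotone and asymptotic to a nonzero multiple of some $\tau^j$. In both cases $|\tilde S|\le\tau^k|\tilde P|$ for small $\tau$, and (12) follows. ∎

### 2.7. The criterion

**Theorem 9.** *Let $d\ge2$, let $f$ satisfy (F1) and (F2), and let $Q$ be any ground soliton. Then $Q$ is stable if and only if it is a strict local minimizer of $H$ at fixed $P$.*

*If it is not, there are $\epsilon>0$ and an open set $\Omega\subset H^1$ with $Q\in\overline\Omega$ such that every maximal admissible solution starting in $\Omega$ leaves the $\epsilon$-neighborhood of $\mathcal O$ in finite time.*

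*Proof.* Sufficiency is Lemma 2. For necessity, take $\mathcal N$ from Lemma 8 and $\epsilon$ from Proposition 7. Suppose a maximal solution with $\tilde S(u_0)<0$ never leaves the $\epsilon$-neighborhood. It is global by Lemma 1, so (11) gives
$$|\tilde S(Q_1)|\ge|\tilde S(u_0)|+\tfrac V2\big|\tilde P(u_0)-\tilde P(Q_1)\big| .$$
The first bound in (12) now gives $|\tilde P(Q_1)|\le2|\tilde P(u_0)|$. The second gives $|\tilde S(u_0)|\le C_1|\tilde P(u_0)|^{1+\nu}$. Hence every maximal solution starting in the open set
$$\Omega=\big\{u_0:\ \tilde S(u_0)<-C_1|\tilde P(u_0)|^{1+\nu}\big\}$$
leaves. It remains to show that $Q\in\overline\Omega$.

If $Q$ is not a local minimizer, there are data arbitrarily near $Q$ with $\tilde P=0$ and $\tilde S<0$. They lie in $\Omega$.

If $Q$ is a local minimizer but not a strict one, there are $u_j\to Q$ with $u_j\notin\mathcal O$ and $\tilde P(u_j)=\tilde S(u_j)=0$. These are local minimizers too, so they solve (2) with velocities $V_j\to V$. By (Q3) and Lemma 8, $V_j\ne V$. For $u_0=(1+\lambda)u_j$ we have
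$$\tilde P(u_0)=O(\lambda),\qquad\tilde S(u_0)=2\lambda(V-V_j)P(Q)+O(\lambda^2).$$
So $u_0\in\Omega$ for all small $\lambda$ with the sign of $V_j-V$. ∎

We now put the criterion in the Vakhitov–Kolokolov form.

**Corollary 10.** *Assume the hypotheses of Theorem 9.*

*(a) The soliton is unstable if $L$ has at least two negative eigenvalues, whatever the sign of $\partial P/\partial V$. It is also unstable if $L$ has a radial zero mode not orthogonal to $Q$, as at a regular turning point of the branch.*

*(b) Suppose $L$ has one negative eigenvalue and no radial zero mode, and let $P(c)$ be the momentum along the branch $Q_c$ through $Q$. The soliton is stable if and only if, for some odd $k$,*
$$P'(V)=\dots=P^{(k-1)}(V)=0,\qquad P^{(k)}(V)>0 .$$

*Proof.* Let $\chi>0$ be the lowest eigenfunction of $L$. Its eigenvalue is negative, because the zero mode $Q_x$ changes sign.

(a) Combining $\chi$ with the second negative eigenfunction, or with the zero mode, gives $h\perp Q$ with $\langle Lh,h\rangle<0$. So $Q$ is not a local minimizer.

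(b) Put $S_c=H+cP$ and $\Pi(c)=\int_V^c(P(c')-P(V))\,dc'$. Since $\frac d{dc}S_c(Q_c)=P(c)$, every $u$ with $\tilde P(u)=0$ satisfies
$$H(u)-H(Q)=\Pi(c)+S_c(u)-S_c(Q_c).$$
From $L\partial_cQ_c=-Q$ at $c=V$ we get $\langle\partial_cQ_c,\chi\rangle\ne0$. So, as in [4], any $u$ near $Q$ is a translate of $Q_c+h$ with $h\perp\chi,\nabla Q$. Then $S_c(u)-S_c(Q_c)\ge c_0\|h\|_{H^1}^2$. Thus $Q$ is a strict local minimizer if $\Pi(c)>0$ for all $c\neq V$ near $V$.

Conversely, given $c$ near $V$, choose a small $t$ so that $u=Q_c+t\chi$ has $\tilde P(u)=0$. Then $H(u)-H(Q)\le\Pi(c)-c_0t^2$. So the positivity of $\Pi$ is also necessary. As $P(c)$ is analytic, this positivity is the stated condition. ∎

For $f=|u|^{p-1}u$ the hypotheses of (b) hold [19, 23], and $P\propto V^{2/(p-1)-d/2}$. The soliton is therefore stable exactly when $p<1+4/d$. In particular, it is unstable at the critical power in every dimension $d\ge2$.

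Zeros of the slope of every order do occur. Add to the critical power a small term $\sum_{j=1}^ka_j|u|^{p_j-1}u$ with distinct subcritical $p_j\neq1+4/d$. The hypotheses of (b) persist. To first order, $P$ changes by
$$-\sum_j a_j\langle\partial_VQ,Q^{p_j}\rangle=-\sum_j a_jb_jV^{d(p_j-1)/4-1},\qquad b_j>0.$$
These exponents are distinct and nonzero. By a Vandermonde determinant and the inverse function theorem, $(P'(V),\dots,P^{(k)}(V))$ takes every sufficiently small value.

## 3. Conclusion

For ground solitons of the ZK-type equations with analytic nonlinearity, the energy method is exact: a soliton that is not a strict local minimizer of $H$ at fixed $P$ is nonlinearly unstable. The condition $\partial P/\partial V>0$ is the nondegenerate case of this criterion. The mechanism is that radiation falls behind the soliton and carries away a positive amount of $H+VP$, while no localized oscillation can remain.

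The transverse directions are essential in Lemmas 5 and 6. The proof does not cover $d=1$ or sign-changing solitons, and it needs analyticity in Lemma 8. It also does not determine what happens after the solution leaves the soliton, so it makes no claim about the collapse predicted in [2].
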